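# Saddles and the rigidity of infinite disk patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Z.-X. He proved that a locally finite disk pattern in the plane, modeled on a triangulation of the open disk and with dihedral angles in $[0,\pi/2]$, is determined up to similarity by its combinatorics and its angles. We give a short proof of this theorem.

If two such patterns are not Möbius equivalent, one of them can be moved so that the ratio of corresponding curvatures has a saddle. The maximum principle and the Jordan curve theorem forbid a saddle. The argument needs no extremal length, no recurrence of networks, no deformation of patterns and no a priori bound on the radii.

## 1. Introduction

Let $T$ be a triangulation of the open topological disk, let $G=(V,E)$ be its one-skeleton, and let $\Theta:E\to[0,\pi/2]$. Two closed disks with centers $A_1,A_2$ and radii $\rho_1,\rho_2$ meet at the *dihedral angle* $\theta$ if
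$$|A_1-A_2|^2=\rho_1^2+\rho_2^2+2\rho_1\rho_2\cos\theta .$$
A *disk pattern in $\mathbb C$ realizing* $(G,\Theta)$ is a family $P$ of closed disks $P(v)\subset\mathbb C$, $v\in V$, such that:

(P1) if $[u,v]\in E$, then $P(u)$ and $P(v)$ meet at the angle $\Theta([u,v])$;

(P2) the disks of distinct nonadjacent vertices have disjoint interiors;

(P3) the map $T\to\mathbb C$ that sends each vertex to the center of its disk, and is affine on each face, is injective.

The pattern is *locally finite* if each bounded set meets only finitely many of its disks. We will prove the following result, which is Theorem 1.1 of [6].

**RIGIDITY THEOREM 1.1 (He).** *Suppose that the disk patterns $P$ and $P^*$ in $\mathbb C$ both realize $(G,\Theta)$, and that $P$ is locally finite. Then $P^*$ is the image of $P$ under a euclidean similarity.*

Nothing is assumed about the degrees of the vertices or about the local finiteness of $P^*$.

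*Remark.* The definition in [6] prescribes the contact graph, up to certain forced tangencies, and so implies (P1) and (P2). Condition (P3) is tacit there and explicit in [5]. It cannot be dropped: an inversion centered in an interstice turns the hexagonal packing into a bounded packing with the same contact graph.

Condition (P3) amounts to two properties used in §1 and Lemma 2.1 of [6]: the segments joining adjacent centers do not cross, and the triangles at each center wind once around it. Indeed, if these hold and (P3) fails, some triangle contains a center other than its vertices. It then contains all the centers, because $G$ stays connected when the vertices of a face are deleted. This is incompatible with the winding at its vertices.

For $\Theta=0$ the theorem is due to B. Rodin and D. Sullivan [11] when the degrees are bounded, and to O. Schramm [12] in general; see also [7]. A. Mishchenko [10] extended the topological method of [12] and [7] to overlapping disks, provided that no three disks share a point. He's proof of the full theorem is analytic. It bounds the ratio of corresponding radii by means of vertex extremal length, joins $P$ to $P^*$ by a family of immersed patterns, and applies the Liouville theorem on recurrent networks. The later rigidity theorems in [3], [4] and [5] build on this scheme.

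Our proof runs as follows. Move $P^*$ by a Möbius transformation so that it lies in a bounded set, apart from finitely many disks. Let $h(v)$ be the curvature of the moved disk divided by that of $P(v)$. The maximum principle shows that, for $\lambda>0$, every component of $\{h>\lambda\}$ is infinite. Since $P$ is locally finite, the same principle also applies to infinite sets of vertices, and shows that every component of $\{h<\lambda\}$ reaches the pole of the transformation. So $\{h<\lambda\}$ is connected, and by planarity $h$ has no saddle. But if the patterns are not Möbius equivalent, we can create a saddle by matching three disks and perturbing.

Several ingredients are borrowed. The monotonicity of angles in Section 3 is Thurston's [13], [9]. Section 4 is a variant of the discrete Schwarz–Pick lemma of [2] and [6, §2], proved in the manner of Ahlfors [1]. Signed curvatures and the Möbius invariance of the cyclic order are also used in [5, §5]. The plan of normalizing and perturbing to reach a topological contradiction is Schramm's [12]. Playing connected sign sets against planarity is the idea of Tutte [14] and van der Holst [8]. What appears to be new is the use of the maximum principle on infinite level sets after moving the pole, which together with the saddle replaces all the analysis in [6].

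Section 2 sets up coordinates, Section 3 compares two flowers, and Section 4 proves the maximum principle. The theorem is proved in Section 5. We take for granted only the Lorentz model of Möbius geometry and the Jordan curve theorem.

*Notational conventions.* We orient $T$ by means of $P$. After reflecting $P^*$ if necessary, we assume that it induces the same orientation. Möbius transformations preserve orientation, and an *image* means $M(P)$ or $M(P^*)$ for a Möbius transformation $M$. The closed unit disk is denoted by $U$, and $x\cdot z=\operatorname{Re}(\bar xz)$. Following [6], an edge is *reducible* if $\Theta=0$ on it and $\Theta=\pi/2$ on the four other edges of the two faces containing it. A face has at most one reducible edge.

## 2. Möbius images of a pattern

Each closed disk $D$ in $\hat{\mathbb C}$ is given by a unique inequality
$$k|z|^2-2x\cdot z+l\le0,\qquad k,l\in\mathbb R,\quad x\in\mathbb C,\quad |x|^2-kl=1 .$$
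We call $k=k(D)$ the *curvature*. A bounded disk with center $A$ and radius $\rho$ has
$$k=1/\rho,\qquad x=kA,\qquad l=k(|A|^2-\rho^2).$$
In general, $k\le0$ exactly when $\infty\in D$, and $l<0$ exactly when $0$ is interior to $D$. Put
$$t=\frac{k+l}2,\qquad \kappa=\frac{k-l}2,\qquad \langle D,D'\rangle=x\cdot x'-tt'+\kappa\kappa' .$$

It is classical that the Möbius group acts linearly on the vectors $(x,t,\kappa)$, as the identity component of the Lorentz group of this form. The disk $U$ is the vector $(0,0,1)$. So the automorphisms of $U$ preserve $\kappa$, and act on $(x,t)$ as the identity component of the Lorentz group of $|x|^2-t^2$.

For bounded disks, $\langle D,D'\rangle=(\rho^2+\rho'^2-|A-A'|^2)/(2\rho\rho')$. Hence in every image $X$,
$$\langle X(u),X(v)\rangle\le 0\quad\text{for all }u\ne v,\tag{2.1}$$
and this product equals $-\cos\Theta([u,v])$ if $[u,v]\in E$.

The transformation $m_\zeta(z)=z/(1-\zeta z)$ has its pole at $1/\zeta$. By substitution, it changes $k$ into $k-2\operatorname{Re}(\zeta x)+|\zeta|^2l$. In particular, for a bounded disk with center $A$,
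$$k(m_\zeta D)=k(D)\bigl(1-2\operatorname{Re}(\zeta A)+O(|\zeta|^2)\bigr).\tag{2.2}$$

A *triple* for a face $f$ consists of three bounded disks meeting at the angles prescribed on the edges of $f$. Since $\max(\rho_i,\rho_j)<|A_i-A_j|\le\rho_i+\rho_j$, the strict triangle inequalities hold for any radii. So all radii occur, and the centers are never collinear. The triple is *positive* if the triangle of centers is oriented like $f$, and *negative* otherwise. The sign is constant in a continuous family of triples. A positive triple is determined by its radii up to an orientation-preserving isometry.

**LEMMA 2.1.** *Any two positive triples for the same face are Möbius equivalent.*

*Proof.* Möbius equivalence partitions the space $(0,\infty)^3$ of radii into classes. Apply $m_\zeta$ and then $z\mapsto e^{-s}z$ to a positive triple. For small $\zeta$ it stays positive, and by (2.2) the logarithms of its curvatures change by $s-2\operatorname{Re}(\zeta A_i)+O(|\zeta|^2)$. As the centers are not collinear, the derivative in $(s,\zeta)$ at the origin is invertible. Thus every class is open, and there is only one. $\square$

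A face is *reversed* in an image if its three disks are bounded and form a negative triple.

**LEMMA 2.2.** *An image has at most one reversed face. It has none if one of its disks contains $\infty$.*

*Proof.* Let $f$ be reversed in $M(Q)$, where $Q$ is $P$ or $P^*$. Let $\Delta$ be the triangle of centers of $f$ in $Q$. The pole $p$ of $M$ is finite and lies outside the three disks of $f$.

Suppose that $p\notin\Delta$. Move $p$ to infinity along the ray pointing away from the nearest point of $\Delta$. Its distance to each point of $\Delta$ increases, so it never meets the three disks. The sign of the transformed triple depends only on the pole, and therefore stays negative. This is absurd, since $m_{1/p}$ tends to the identity.

So $p\in\Delta$, and $p$ is interior to $\Delta$ because the three disks cover $\partial\Delta$. By (P3), this determines $f$.

It remains to see that no other disk of $Q$ contains $p$. Such a disk has its center $A$ outside $\Delta$, so it suffices to show that its interior misses $\partial\Delta$. Let $\rho$ be its radius, and let $z=sA_1+(1-s)A_2$ lie on a side of $\Delta$. By (2.1), $|A_i-A|^2-\rho^2\ge\rho_i^2$. Hence
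$$|z-A|^2-\rho^2\ge s\rho_1^2+(1-s)\rho_2^2-s(1-s)(\rho_1+\rho_2)^2=\bigl(s\rho_1-(1-s)\rho_2\bigr)^2\ge0.\qquad\square$$

## 3. Comparison of flowers

Let $v_1,\dots,v_m$ be the neighbors of a vertex $v$ in counterclockwise order, with indices taken modulo $m$. The *flower* of an image $X$ at $v$ consists of $X(v)$ and the *petals* $X(v_j)$. It is *proper* if its disks are bounded and no face at $v$ is reversed. All flowers of $P$ and $P^*$ are proper.

Suppose that $X(v)=U$. Write $\theta_j=\Theta([v,v_j])$, and let $(x_j,t_j,\kappa_j)$ be the coordinates of the $j$th petal. Then $\kappa_j=-\cos\theta_j$, so that
$$k_j=t_j-\cos\theta_j,\qquad l_j=t_j+\cos\theta_j,\qquad |x_j|^2=t_j^2+\sin^2\theta_j.\tag{3.1}$$
By (2.1), for $i\ne j$,
$$x_i\cdot x_j=t_it_j-g_{ij},\qquad g_{ij}=\cos\theta_i\cos\theta_j-\langle X(v_i),X(v_j)\rangle\ge0.\tag{3.2}$$
The numbers $g_{j,j+1}$ depend only on $\Theta$. The edge $[v,v_j]$ is reducible exactly when $\sin\theta_j=g_{j-1,j}=g_{j,j+1}=0$.

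Some automorphism of $U$ makes the flower proper, and then all $t_j$ are positive. So the vectors $n_j=(x_j,t_j)$ are nonzero, and $x_j\neq0$ by (3.1). Moreover $x_i\cdot x_j<|x_i||x_j|$ for $i\ne j$. Indeed, equality would force both $g_{ij}=0$ and $\theta_i=\theta_j=0$, contrary to (3.2).

Thus the counterclockwise angle $\psi_j\in(0,2\pi)$ from $x_j$ to $x_{j+1}$ is defined, and it varies continuously under the automorphisms of $U$. The sum of these angles is a multiple of $2\pi$, and for the flower in the original pattern it is $2\pi$ by (P3). Therefore, in every image,
$$\sum_j\psi_j=2\pi,\qquad \cos\psi_j=\frac{t_jt_{j+1}-g_{j,j+1}}{\sqrt{t_j^2+\sin^2\theta_j}\,\sqrt{t_{j+1}^2+\sin^2\theta_{j+1}}}.\tag{3.3}$$
In a proper flower, $t_j>0$ and $\psi_j<\pi$ for all $j$.

**LEMMA 3.1.** *Let $X$ and $Y$ be images with $X(v)=Y(v)=U$. Suppose that the flower of $X$ at $v$ is proper and that $t_j^Y\le t_j^X$ for all $j$. Then $\psi^Y_j=\psi^X_j$ for all $j$, and $t_j^Y=t_j^X$ whenever $[v,v_j]$ is irreducible.*

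*Proof.* Suppose first that all $t_j^Y\ge0$. Differentiating (3.3) gives
$$\frac{\partial\cos\psi_j}{\partial t_j}=\frac{t_{j+1}\sin^2\theta_j+t_j\,g_{j,j+1}}{|x_j|^3\,|x_{j+1}|},$$
and there is a symmetric formula for $\partial/\partial t_{j+1}$. These derivatives are nonnegative along the segment from $t^Y$ to $t^X$. So $\cos\psi_j^Y\le\cos\psi_j^X$, and hence $\psi^Y_j\ge\psi_j^X$. Both sets of angles add up to $2\pi$, so they coincide. If $[v,v_j]$ is irreducible, then $\cos\psi_{j-1}$ or $\cos\psi_j$ has a positive $t_j$-derivative on the open segment. This forces $t_j^Y=t^X_j$.

We now show that negative $t^Y_j$ cannot occur. Let $H$ be the upper sheet of the hyperboloid $|x|^2-t^2=-1$, and let $o_0=(0,1)\in H$. For $o\in H$ put $t_j(o)=-\langle n_j,o\rangle$, where the $n_j$ belong to $Y$. An automorphism of $U$ that sends $o$ to $o_0$ turns the flower of $Y$ into one with $t$-coordinates $t_j(o)$.

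The inequalities $t_j(o)\ge0$ define a closed convex subset of the hyperbolic plane $H$, and at some point they are all strict. Let $o$ be the point of this set nearest to $o_0$, and let $J=\{j:t_j(o)=0\}$. For $j\in J$ the vector $n_j$ is spacelike, so $\theta_j>0$. The geodesic from $o$ to $o_0$ starts along a nonnegative combination of the outer normals $n_j$, $j\in J$. That is,
$$o_0=\alpha o+\sum_{j\in J}\lambda_jn_j,\qquad\alpha\ge1,\quad\lambda_j\ge0 .$$
For $i\notin J$, pairing with $-n_i$ and using (3.2) gives
$$t_i^Y=\alpha\, t_i(o)+\sum_{j\in J}\lambda_jg_{ij}\ge t_i(o).$$

Thus $0\le t_j(o)\le t_j^X$ for every $j$, and the first case applies to the moved flower. Any $j\in J$ would give an irreducible edge with $t_j(o)=0<t_j^X$, which that case excludes. So $J$ is empty and $o=o_0$. Hence all $t^Y_j$ are nonnegative. $\square$

## 4. The maximum principle

The point of the next lemma is that $W$ may be infinite.

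**LEMMA 4.1 (maximum principle).** *Let $X$ and $Y$ be images, and let $W$ be a connected component of the set of vertices where $k(X(v))<k(Y(v))$. Suppose that the flowers of $X$ at the vertices of $W$ are proper and lie in one bounded set. Then some bounded set meets $Y(v)$ for infinitely many $v\in W$.*

*Proof.* Assume the contrary. Let $\partial W$ be the set of vertices outside $W$ with a neighbor in $W$. There we have $k_Y\le k_X$. For large $R$, define on $W\cup\partial W$
$$q=\frac{k_Y-l_Y/R^2}{k_X-l_X/R^2}.$$

The function $l_X/k_X=|A|^2-\rho^2$ is bounded on $W\cup\partial W$. So the denominator is $k_X(1+O(R^{-2}))$, uniformly. Also $l_Y\ge0$ with finitely many exceptions, since disks sharing the interior point $0$ are mutually adjacent. It follows that
$$\limsup_{R\to\infty}\ \sup_{\partial W}q\le1 .$$
At a fixed $v_0\in W$, on the other hand, $q$ tends to $k_Y/k_X>1$. Fix $R$ so large that $q(v_0)>\max(1,\sup_{\partial W}q)$ and that the given flowers of $X$ lie in $\{|z|<R\}$. After rescaling both images, we may take $R=1$. Then $q=\kappa_Y/\kappa_X$.

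For $v\in W$ the disk $Y(v)$ is bounded, and a bounded disk has
$$\kappa=\frac{1+\rho^2-|A|^2}{2\rho}.$$
This is negative if the disk misses $U$. By our assumption, $q<0$ at all but finitely many vertices of $W$. So $q$ attains its maximum over $W\cup\partial W$ at some $v\in W$, and $q(v)>1$.

A disk of radius less than $1$ lies in the interior of $U$ exactly when $\kappa>1$. Since $\kappa_Y(v)>\kappa_X(v)>1$ and $Y(v)$ is smaller than $X(v)$, both disks lie in the interior of $U$. Apply an automorphism of $U$ to each image so as to center these disks at $0$. The values of $\kappa$ do not change. The flower of $X$ stays proper, because its disks remain in $U$ along a path of automorphisms starting at the identity.

In either image, let $\rho$ be the radius of the central disk, so that $\kappa(v)=(\rho^{-1}+\rho)/2$. Let $t_j$ refer to the flower after dilation by $1/\rho$. By (3.1),
$$2\kappa(v_j)=\rho^{-1}(t_j-\cos\theta_j)-\rho\,(t_j+\cos\theta_j),$$
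that is,
$$t_j=\frac{\kappa(v_j)/\kappa(v)+\cos\theta_j}{\sqrt{1-\kappa(v)^{-2}}}.$$
The numerator is positive for $X$. It is no larger for $Y$, because $q(v_j)\le q(v)$. The denominator is strictly larger for $Y$, because $q(v)>1$. Hence $t_j^Y<t_j^X$ for all $j$. Some edge at $v$ is irreducible, so this contradicts Lemma 3.1. $\square$

## 5. Saddles of the curvature ratio

Let $X$ be an image of $P^*$. If $X$ has a reversed face, we insert a new vertex $\omega$ in that face and join it to the three corners. Let $T_X$ be the resulting triangulation, with $T_X=T$ if no face is reversed. Define
$$h(v)=\frac{k(X(v))}{k(P(v))}\quad(v\in V),\qquad h(\omega)=0 .$$

A *saddle* of $X$ is a vertex $a$ with $h(a)>0$ that has four neighbors in $T_X$, in cyclic order, at which $h-h(a)$ is alternately positive and negative. We call $X$ *tame* if $\infty$ either is interior to a disk of $X$ or has a neighborhood meeting no disk of $X$.

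**LEMMA 5.1.** *A tame image of $P^*$ has no saddle.*

*Proof.* Suppose that $a$ is a saddle of the tame image $X$. After a dilation, $h(a)=1$. By Lemma 4.1, applied to the pair $(P,X)$, every component of $\{h>1\}$ is infinite.

We claim that $\{h<1\}$ is connected in $T_X$. Let $N=\{h\le0\}$. If $\infty$ is interior to $X(u)$, then by (P2) and Lemma 2.2 the set $N$ consists of $u$ and some of its neighbors. In the other case $N$ is empty or equals $\{\omega\}$. So $N$ is connected or empty. In both cases all but finitely many disks of $X$ avoid a fixed neighborhood of $\infty$, so the bounded disks of $X$ lie in one bounded set.

Suppose that a component $W$ of $\{h<1\}$ misses $N$. Then no vertex of $W$ is adjacent to $N$, so the flowers of $X$ at the vertices of $W$ are proper. Lemma 4.1, applied to the pair $(X,P)$, now contradicts the local finiteness of $P$. Thus every component meets $N$, and the claim follows.

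Join the two neighbors of the saddle at which $h<1$ by a simple path in $\{h<1\}$. Together with $a$, this path forms a Jordan curve in $T_X$, and $h\le1$ at all its vertices. The two neighbors at which $h>1$ lie on opposite sides of the curve. The inner one belongs to a finite component of $\{h>1\}$, a contradiction. $\square$

**LEMMA 5.2.** *If $P$ is not an image of $P^*$, then some tame image of $P^*$ has a saddle.*

*Proof.* By Lemma 2.1, some image $X$ of $P^*$ agrees with $P$ on the three vertices of a face. As $X\ne P$, there are adjacent faces $[a,b,c]$ and $[a,c,d]$ such that $X$ agrees with $P$ at $a,b,c$ but not at $d$. At most one of $[a,d]$ and $[c,d]$ is reducible, so we may assume that $[a,d]$ is irreducible. Applying a similarity to $X$ and $P$, we arrange that $X(a)=P(a)=U$. We have $h(a)=h(b)=h(c)=1$.

First, $h-1$ takes both signs among the neighbors of $a$ in $T_X$. If $h\le1$ at all of them, then Lemma 3.1 applies to the pair $(P,X)$, by (3.1). If $h\ge1$ at all of them, then the petals of $X$ are bounded and $\omega$ is not a neighbor of $a$. So the flower of $X$ is proper, and Lemma 3.1 applies to the pair $(X,P)$. In either case the two flowers have the same angles $\psi_j$, and the same $t$-coordinate at $d$. Since they share the petal at $c$, this gives $X(d)=P(d)$, which is false.

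The face $[a,b,c]$ is not reversed, so $b$ and $c$ are consecutive neighbors of $a$ in $T_X$. Let $e$ be the neighbor that follows $b,c$. If $[a,c,d]$ is reversed, then $e=\omega$ and $h(e)=0$. Otherwise $e=d$, and $h(d)\ne1$, since a positive triple is determined by two of its disks and the radius of the third. Thus $h(e)\ne1$. Choose a neighbor $e'$ at which $h-1$ has the opposite sign. Then $b,c,e,e'$ are distinct and in cyclic order.

Now replace $X$ by $m_\zeta(X)$, and denote the new ratio by $h_\zeta$. For small $\zeta$, a reversed face stays reversed, and $h_\zeta-h_\zeta(a)$ keeps its signs at $e$ and $e'$. By (2.2),
$$h_\zeta(v)-h_\zeta(a)=-2\operatorname{Re}(\zeta A_v)+O(|\zeta|^2),\qquad v=b,c,$$
where $A_v$ is the center of $P(v)$. The vectors $A_b$ and $A_c$ are linearly independent over $\mathbb R$, so these two signs can be prescribed at will. Hence $a$ is a saddle of $m_\zeta(X)$ for all $\zeta$ in a nonempty open set of nonzero numbers.

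The corresponding poles $1/\zeta$ form an open set. If this set meets a disk of $X$, choose a pole interior to that disk. Otherwise choose any of these poles. Then $m_\zeta(X)$ is tame. $\square$

*Proof of Theorem 1.1.* By Lemmas 5.1 and 5.2, $P^*=M(P)$ for a Möbius transformation $M$. Suppose that $M$ is not a similarity. Then $M'(z)\to0$ as $z\to\infty$. Since $P$ is locally finite, the ratio of the radius of $P^*(v)$ to that of $P(v)$ tends to $0$ as $v$ leaves every finite set. So for some $\lambda>0$, the set of vertices where this ratio exceeds $\lambda$ is finite and nonempty. Its components contradict Lemma 4.1 for the pair $(\lambda^{-1}P^*,P)$. Hence $M$ is a similarity. $\square$
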